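\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ov}{\overline}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title{Evaluation of Brauer elements along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
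We give an elementary proof of Ieronymou's theorems on the constancy of evaluation maps of Brauer elements over $p$-adic fields. Jacobians of curves and a finite difference identity take the place of Kato's ramification theory.
\end{abstract}

\section{Introduction}

To compute the obstruction of Manin \cite{Man} on a variety over a number field, one evaluates elements of the Brauer group at the points over each completion. A place at which all the evaluation maps are constant requires almost no work, so one wants to recognise such places from the geometry. At a place of good reduction, elements of order prime to the residue characteristic $p$ were treated by Colliot-Th\'el\`ene and Skorobogatov \cite{CTSk}. Elements of $p$-power order are harder. The following theorem of Ieronymou \cite[Thm.~A]{Ier} covers both kinds.

\begin{thmA}
Let $p$ be odd, and let $\X$ be a smooth proper $\Z_p$-scheme with geometrically integral fibres. If the generic fibre $X$ is a $K3$ surface, or if the special fibre is separably rationally connected, then $\ev_\A\colon X(\Q_p)\to\Br(\Q_p)$ is constant for every $\A\in\Br(X)$.
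\end{thmA}

In \cite{Ier} this is derived from a general criterion \cite[Thm.~3]{Ier}, valid over any finite extension $K$ of $\Q_p$, with residue field $F$. The elements in the next statement form the subgroup denoted there by $B$.

\begin{thmB}
Let $\X$ be a regular, flat $\OO_K$-scheme of finite type whose generic fibre $X$ and special fibre $Y$ are geometrically integral. Let $\A\in\Br(X)$ be split by the fraction field of a strict henselisation of $\OO_{\X,Y}$, and assume that its residue in $H^1(F(Y),\Q/\Z)$ vanishes over $\ov F(Y)$. Then $\ev_\A$ is constant on $\X(\OO_K)$.
\end{thmB}

The proof of Theorem B in \cite{Ier} uses purity for the Brauer group in mixed characteristic and arbitrary dimension, for which see \cite{Ces}. The passage to Theorem A uses three results of Bright and Newton \cite{BN}. These rest on Kato's filtration and refined Swan conductor \cite{Kato}, and so on the theory of $p$-adic vanishing cycles \cite{BK}.

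We prove both theorems without these tools. The idea for Theorem A is as follows. Let $e$ be the absolute ramification index, and assume $e<p-1$. On a curve in $\X$, evaluation is a homomorphism on the Jacobian. The formal logarithm then shows that on residue discs it is computed by integrating a $1$-form. Comparing two curves shows that the leading terms of these forms come from a single $1$-form on $Y$. If $Y$ has no non-zero $1$-forms, evaluation therefore factors through $Y$, where it is given by a cyclic \'etale cover. For Theorem B, one formal arc reduces the purity that is needed to the classical case of $\OO_K[[t]]$.

Section 2 sets up the notation and lists the standard facts that we use. Section 3 contains the argument just described. In Section 4 we deduce Theorem A, together with its stronger forms \cite[Props.~7 and 8]{Ier} over finite extensions of $\Q_p$. Section 5 proves Theorem B and is independent of Sections 3 and 4.

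\medskip
\noindent{\it Relation to other work.}
Only the proofs are new. Theorem \ref{main} is the local result behind \cite[Thm.~D]{BN}; see also \cite[Prop.~6]{Ier}. That a $1$-form on $Y$ governs the variation of $\ev_\A$ on small discs is due to Bright and Newton \cite[Thm.~B]{BN}, and we borrow from them the device of multiplying $\A$ by a power of $p$. They obtain the form from the refined Swan conductor, which is also used in the later papers \cite{ANP,KM}. Here the form is built from the values of $\A$. For curves, Yamazaki \cite{Yam} related Kato's filtration to the congruence filtration on the Picard group. Lemma \ref{additive} is a naive version of ideas from Serre's geometric class field theory \cite{Ser2} and from Suzuki's use of functors on perfect fields \cite{Suz}. Testing ramification on curves is a familiar principle, see \cite{KS}. For projective models the rationally connected case also follows from the vanishing theorem for zero-cycles of Koll\'ar and Szab\'o \cite{KSz}, whose lifting argument we use in Proposition \ref{RC}.

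\section{Preliminaries}

\begin{itemize}
\item $K$ is a finite extension of $\Q_p$, with uniformiser $\pi$ and residue field $F$. The valuation satisfies $v(\pi)=1$, and $e=v(p)$.
\item $k$ and $k'$ always denote \emph{perfect} fields containing $F$, possibly transcendental over $F$. We put $\OO_k=\OO_K\otimes_{W(F)}W(k)$ and $K_k=\OO_k[1/p]$. A bar over an element or a point denotes reduction modulo $\pi$.
\item Until Section 5, $\X$ is a smooth separated $\OO_K$-scheme of finite type with geometrically integral fibres of dimension $d\geq1$. Its generic fibre $X$ is proper, its special fibre is $Y$, and $\A\in\Br(X)$.
\item $H(Z)=H^1_{\text{\'et}}(Z,\Q/\Z)$. In characteristic $p$ we write $[a]\in H(Z)$ for the Artin--Schreier class of a function $a$.
\end{itemize}

If $Z$ is normal and integral, $H(Z)$ injects into $H$ of the function field, and the latter group is unchanged by passing to the perfect closure. We regard generic points as points over this perfect closure. If $Z/k$ is geometrically connected, the kernel of $H(Z)\to H(Z_{\ov k})$ is $H(k)$.

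A \emph{natural function} on a $k$-scheme $Z$ is a family of maps $Z(k')\to H(k')$, for $k'\supseteq k$, compatible with all $k$-embeddings of fields. We use the same term for compatible families of maps on $\X(\OO_{k'})$, on $K_{k'}$, and so on. A natural function on $Z$ is \emph{regular} if it has the form $z\mapsto\chi(z):=z^*\chi$ with $\chi\in H(Z)$. Likewise, a \emph{natural $1$-form} on a smooth $Z$ is a compatible family of $k'$-linear forms on the tangent spaces $T_zZ$, $z\in Z(k')$. It is \emph{regular} if it comes from $H^0(Z,\Omega^1_{Z/k})$.

Witt's residue map $\partial\colon\Br(K_k)\to H(k)$ is functorial in $k$, and bijective for $k=F$ \cite[XII, \S3]{Ser}. Our object of study is the natural function
\[
f\colon\X(\OO_k)\to H(k),\qquad f(P)=\partial(\A(P)).
\]

A \emph{curve} over $k$ will mean an affine $\OO_k$-scheme $\C$ with connected fibres and an $\OO_k$-point, equipped with an \'etale map $t\colon\C\to\mathbb A^1_{\OO_k}$ and an $\OO_K$-morphism to $\X$. We write $C$ for its special fibre, and keep the letter $f$ for the pull-back of $f$.

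Curves are plentiful. Choose \'etale coordinates $x=(x_1,\dots,x_d)$ on an open subset of $\X$ containing a point $y\in Y(k)$. By Hensel's lemma we may identify the lifts $P\in\X(\OO_k)$ of $y$ with their coordinate vectors. Let $\gamma\in\OO_k[t]^d$ with $\gamma(0)=P$. Pull back the \'etale map $x$ along $\gamma\colon\mathbb A^1\to\mathbb A^d$, and take a small affine neighbourhood of $(y,0)$. We call the result \emph{the curve $\gamma(t)$}. Any two lifts $P$ and $P+\pi u$ of $y$ lie in one residue disc of the curve $P+tu$.

Now let $\lambda=(\lambda_1,\dots,\lambda_d)$ be indeterminates, work over the perfect closure of $k(\lambda)$, and let $u$ lift $\lambda$. The special fibre of the curve $P+tu$ is the \emph{generic line through $y$}. Its generic point maps to the generic point of $Y$, because the $x_i(y)+t\lambda_i$ are algebraically independent over $F$.

We use three standard facts about Jacobians and group schemes.

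\begin{enumerate}
\item[(F1)] On a smooth projective curve over a field $M$, evaluation of a Brauer element extends to a homomorphism from the Picard group to $\Br(M)$, compatibly with extension of $M$ \cite[\S6.4]{CTSbook}. An abelian variety $J/K_k$ has a N\'eron model $\J/\OO_k$: this is a smooth group scheme of finite type such that, for any smooth $\OO_k$-scheme, a morphism from its generic fibre to $J$ extends to a morphism to $\J$ \cite[Ch.~1]{BLR}.
\item[(F2)] Let $\omega_1,\dots,\omega_g$ be a basis of the invariant $1$-forms on $\J$. If $r>e/(p-1)$, the formal logarithm $z\mapsto(\int_0^z\omega_j)_j$ is an isomorphism from the kernel of $\J(\OO_{k'})\to\J(\OO_{k'}/\pi^r)$ onto $(\pi^r\OO_{k'})^g$ \cite[III, \S7.6]{Bou}.
\item[(F3)] The Greenberg functor sends a smooth $\OO_k$-scheme $\mathcal Z$ of finite type to a smooth $k$-scheme $\Gr_N\mathcal Z$ of finite type with $(\Gr_N\mathcal Z)(k')=\mathcal Z(\OO_{k'}/\pi^N)$ \cite{Gre}, \cite[\S9.6]{BLR}. It preserves products, hence group schemes. For a curve, the \'etale coordinate $t$ gives $\Gr_N\C\cong C\times\mathbb A^{N-1}$, the first projection being reduction modulo $\pi$.
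\end{enumerate}

\section{The main result}

We begin with two lemmas which do not involve the Brauer group.

\begin{lem}\label{additive}
\begin{enumerate}
\item[(i)] An additive natural function $h$ on a smooth commutative algebraic group $G/k$ is regular.
\item[(ii)] If $G=\mathbb G_a$, then $h(x)=[cx]$ for a unique $c\in k$.
\item[(iii)] There is an additive natural function $\psi\colon K_k\to H(k)$, defined for all $k$, with $\psi(x/\pi)=[\bar x]$ for $x\in\OO_k$. Any additive natural function $h$ on $\pi\OO_{k'}$ $(k'\supseteq k)$ which vanishes on $\pi^N\OO_{k'}$ is of the form $x\mapsto\psi(ax)$ with $a\in\pi^{-N}\OO_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $V\subseteq G$ be the dense open set on which the values of $h$ at the generic points of $G$ are unramified. Its formation commutes with extension to $\ov k$. As $H(\ov k)=0$, the function $h$ over $\ov k$ is invariant under translation by $G(\ov k)$. Hence $V=G$, and the generic values come from a class $\chi\in H(G)$.

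Let $x\in G(k')$, and let $\xi$ be the generic point of the identity component $G^0_{k'}$. Both $\xi$ and $x+\xi$ lie over generic points of $G$, so $\chi(x+\xi)-\chi(\xi)=h(x)$. This is then an identity in $H(G^0_{k'})$, and we may evaluate it at $0$. Thus $\chi-\chi(0)$ represents $h$.

(ii) Since $ph=0$, part (i) gives $h(x)=[g(x)]$ with $g\in k[x]$. As $h(0)=0$ and $[a^p]=[a]$, we may assume that every exponent in $g$ is prime to $p$. By additivity, $g(x+y)-g(x)-g(y)=u^p-u$ for some $u\in k[x,y]$. If $\deg g>1$, the left side has degree $\deg g$, which is prime to $p$; this is impossible. So $g=cx$. Similarly $cx=u^p-u$ forces $c=0$.

(iii) Let $\psi_0$ be the trace $K_k\to W(k)[1/p]$ followed by the Artin--Schreier--Witt map $W(k)[1/p]/W(k)\to H^1(k,\Q_p/\Z_p)$. It vanishes on $\OO_k$ and is non-zero for $k=F$. Let $r$ be the least integer such that it vanishes on $\pi^r\OO_k$ for all $k$. By (ii), $\psi_0(\pi^{r-1}x)=[\bar c\bar x]$ on $\OO_k$ for some $c\in\OO_K^*$. Put $\psi(x)=\psi_0(\pi^rx/c)$.

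The last assertion is trivial for $N=1$. For $N>1$, part (ii) gives $b\in\OO_k$ with $h(\pi^{N-1}x)=[\bar b\bar x]$. Then $h(x)-\psi(bx/\pi^N)$ vanishes on $\pi^{N-1}\OO_{k'}$, and we conclude by induction.
\end{proof}

\begin{lem}\label{lines}
A natural function or a natural $1$-form on $Y$ is regular if its pull-back to every generic line is regular.
\end{lem}

\begin{proof}
Let $\eta$ be the generic point of $Y$, and $E=F(Y)$. It is enough to show that the value at $\eta$ comes from $H(Y)$, respectively from $H^0(Y,\Omega^1_Y)$. Indeed, on the generic line through any point $y$ we then have two regular objects which agree at the generic point, and hence at $y$.

\emph{Functions.} Let $\chi\in H(E)$ be the value at $\eta$, and let $Z$ be the normalisation of $Y$ in the cyclic extension defined by $\chi$. Suppose that $Z\to Y$ is not \'etale. By the Zariski--Nagata theorem \cite[X.3.1]{SGA1} it fails to be \'etale along a divisor, hence at a smooth point $z\in Z(\ov F)$. If $y$ is the image of $z$, then $T_zZ\to T_yY$ is not surjective.

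The generic line through $y$ gives an arc $\Spec\kappa[[t]]\to Y$ with tangent vector $\lambda$, where $\kappa$ is an algebraic closure of $\ov F(\lambda)$. By hypothesis the image of $\chi$ in $H(\kappa((t)))$ is unramified, hence zero. So the arc lifts to $Z$, and after applying an element of the Galois group the lift passes through $z$. Thus $\lambda$ lies in a proper subspace defined over $\ov F$, which is absurd.

\emph{Forms.} In a chart, write the value at $\eta$ as $\sum b_i\,dx_i$, with $b_i$ in the perfect closure of $E$. By hypothesis, $b=\sum\lambda_ib_i$ lies in the coordinate ring of each generic line of this chart. Let $q$ be the least power of $p$ such that all $c_i=b_i^q$ lie in $E$. If $q>1$, differentiate $b^q=\sum\lambda_i^qc_i$ at $t=0$ on the generic line through $\eta$. We obtain
\[
\sum_{i,j}\lambda_i^q\lambda_j\,\frac{\partial c_i}{\partial x_j}=0\quad\text{in }E[\lambda].
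\]
The monomials $\lambda_i^q\lambda_j$ are distinct, so $dc_i=0$ and $c_i\in E^p$ for all $i$. This contradicts the choice of $q$. Hence all $b_i$ lie in $E$.

Suppose that some $b_i$ has a pole along a prime divisor of the chart. At a general $\ov F$-point $y$ of this divisor we can write $b_i=u_i/w$, with $u_i$ and $w$ regular, $w(y)=0$, and some $u_i(y)\neq0$. Since $\sum\lambda_iu_i(y)\ne0$, the function $b$ has a pole on the generic line through $y$, a contradiction.
\end{proof}

We now describe $f$ on a curve. Let $n$ be the order of $\A$, let $r$ be the least integer greater than $e/(p-1)$, and put $N=r+v(n)$. Integrals within a residue disc are computed term by term in the coordinate $t$.

\begin{prop}\label{curves}
Let $\C$ be a curve over $k$.
\begin{enumerate}
\item[(i)] On $\C$, the function $f$ factors through a regular natural function on $\Gr_N\C$.
\item[(ii)] If $e<p-1$, there is $\omega\in\pi^{-N}H^0(\C,\Omega^1_{\C/\OO_k})$ such that
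\begin{equation}\label{integral}
f(Q')-f(Q)=\psi\Big(\int_Q^{Q'}\omega\Big)
\end{equation}
for all $k'\supseteq k$ and all $Q,Q'\in\C(\OO_{k'})$ with the same reduction.
\end{enumerate}
\end{prop}

\begin{proof}
As $X$ is proper, $\A$ pulls back to the smooth compactification of the generic fibre of $\C$. Let $\J$ be the N\'eron model of its Jacobian. By (F1), the Abel--Jacobi map based at a point $Q_0\in\C(\OO_k)$ extends to $\iota\colon\C\to\J$, and there is an additive natural function $h\colon\J(\OO_{k'})\to H(k')$ with
\[
f(Q)=f(Q_0)+h(\iota Q).
\]
Since $nh=0$, fact (F2) shows that $h$ factors through $\J(\OO_{k'}/\pi^N)$. Lemma \ref{additive}(i), applied to $\Gr_N\J$, now gives (i).

If $e<p-1$, then $r=1$. By (F2) and Lemma \ref{additive}(iii), there is an invariant form $\omega_0=\sum a_j\omega_j$, with $a_j\in\pi^{-N}\OO_k$, such that $h(z)=\psi(\int_0^z\omega_0)$ whenever $z$ reduces to $0$. Take $z=\iota Q'-\iota Q$. By translation invariance, \eqref{integral} holds with $\omega=\iota^*\omega_0$.
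\end{proof}

\begin{cor}\label{tame}
Assume that $H(Y_{\ov F})=0$ and that, for all $k$ and all $P\in\X(\OO_k)$, the value $f(P)$ depends only on $\bar P$. Then $\ev_\A$ is constant on $\X(\OO_K)$.
\end{cor}

\begin{proof}
By assumption $f$ defines a natural function on $Y$. It is regular on the special fibre $C$ of each curve, by Proposition \ref{curves}(i) and restriction to $C\times\{0\}\subseteq\Gr_N\C$. By Lemma \ref{lines} it is given by a class in $H(Y)=H(F)$. So $f$ is constant on $\X(\OO_K)$, and $\partial$ is injective on $\Br(K)$.
\end{proof}

Suppose that $\omega$ satisfies \eqref{integral} and that $\pi^{m+1}\omega$ is \emph{integral}, that is, lies in $H^0(\C,\Omega^1_{\C/\OO_k})$. For $Q\in\C(\OO_{k'})$ and $z\in\pi\OO_{k'}$, let $Q+z$ be the point with coordinate $t(Q)+z$ in the residue disc of $Q$. Expanding $\pi^{m+1}\omega=\sum_{i\geq1}a_iz^{i-1}dz$ at $Q$, with $a_i\in\OO_{k'}$, we get
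\begin{equation}\label{series}
f(Q+z)-f(Q)=\sum_{i\geq1}\psi\Big(\frac{a_iz^i}{i\,\pi^{m+1}}\Big).
\end{equation}
The sum is finite because $\psi$ vanishes on $\OO_{k'}$. Note also that if $e<p-1$, then
\begin{equation}\label{val}
v(i)\leq i-2\qquad\text{for } i\geq2.
\end{equation}
Indeed, if $p^j$ exactly divides $i$ and $j\geq1$, then $v(i)=ej<(p-1)j\leq i-1$.

The next lemma is the central step.

\begin{lem}\label{key}
Let $1\leq m\leq e<p-1$. Assume that every curve carries a form $\omega$ satisfying \eqref{integral} with $\pi^{m+1}\omega$ integral. Then there is $\beta\in H^0(Y,\Omega^1_Y)$ whose pull-back to $C$ is the reduction of $\pi^{m+1}\omega$, for every such pair $(\C,\omega)$.
\end{lem}

\begin{proof}
We first draw two consequences of \eqref{series}.
\begin{enumerate}
\item[(a)] \emph{For $c\in\OO_{k'}$ we have $f(Q+\pi^mc)-f(Q)=[\bar a_1\bar c]$.} The terms with $i\geq2$ vanish, since $mi-v(i)\geq m+1$ by \eqref{val}.
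\item[(b)] \emph{The map $s\mapsto f(Q+\pi s)$ on $\Z$ is a polynomial of degree at most $m$, with coefficients in $H(k')$.} It equals $f(Q)+\sum c_is^i$, where $c_i=\psi(a_i\pi^{i-m-1}/i)$. If $i>m$ is prime to $p$, then $c_i=0$. If $i=pj$ with $j\geq2$, then $v(i)\leq(p-2)+(j-2)\leq i-p$, so again $c_i=0$. Finally $pc_p=0$, so $c_ps^p=c_ps$.
\end{enumerate}

Fix $y\in Y(k)$ and coordinates near $y$. For a lift $P$ of $y$ and $w\in\OO_k^d$, put
\[
D(P,w)=f(P+\pi^mw)-f(P).
\]
By (a) on the curve $P+tw$, we have $D(P,cw)=cD(P,w)$ for $c\in\Z$, and $pD(P,w)=D(P,\pi w)=0$. The last equality says that $f$ factors through reduction modulo $\pi^{m+1}$. Hence $D(P,w)$ depends only on $P$ and $\bar w$.

We claim that it depends only on $y$ and $\bar w$. Let $u\in\OO_k^d$, and put
\[
\rho(s)=(2-s)(3-s)\cdots(m+1-s).
\]
The polynomial $\pi^m\rho(t/\pi)$ has coefficients in $\OO_K$, so we can form the two curves
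\[
P+tu\qquad\text{and}\qquad P+tu+\pi^m\rho(t/\pi)\,w.
\]
At $t=\pi s$, with $s\in\Z$, the values of $f$ on them differ by $\rho(s)D(P+\pi su,w)$. By (b), the $(m+1)$-st finite difference of this expression is zero. As $\rho$ vanishes at $2,\dots,m+1$, this reads
\[
0=\sum_{s=0}^{m+1}(-1)^s\binom{m+1}{s}\rho(s)D(P+\pi su,w)
=(m+1)!\,\big(D(P,w)-D(P+\pi u,w)\big).
\]
Since $m+1<p$ and $pD=0$, the claim follows.

We have $D(P,w+w')=D(P,w)+D(P+\pi^mw,w')$ by definition. By the claim, applied over all $k'\supseteq k$, the map $D$ is therefore an additive natural function of $\bar w\in T_yY$. Lemma \ref{additive}(ii) gives a unique linear form $\beta_y$ with
\[
D(P,w)=[\beta_y(\bar w)].
\]
The tangent vector $\bar w$ is the difference of two points of $\X(\OO_k/\pi^{m+1})$ which agree modulo $\pi^m$, so it is independent of the coordinates. Thus $\beta$ is a natural $1$-form on $Y$.

For any curve, the images in $\X$ of $Q$ and $Q+\pi^mc$ differ by $\bar c$ times the image of $d/dt$. By (a) and the uniqueness in Lemma \ref{additive}(ii), the pull-back of $\beta$ has value $\bar a_1\,dt$ at $\bar Q$. So this pull-back is the reduction of $\pi^{m+1}\omega$. In particular it is regular, and $\beta$ is regular by Lemma \ref{lines}.
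\end{proof}

\begin{theo}\label{main}
Assume that $e<p-1$, that $H^0(Y,\Omega^1_Y)=0$ and that $H^1(Y_{\ov F},\Q/\Z)=0$. Then $\ev_\A\colon\X(\OO_K)\to\Br(K)$ is constant for every $\A\in\Br(X)$.
\end{theo}

\begin{proof}
By Proposition \ref{curves}(ii), there is a least $m\geq0$ such that every curve carries a form $\omega$ satisfying \eqref{integral} with $\pi^{m+1}\omega$ integral. Suppose that $m\geq1$, and write $m=m'+je$ with $1\leq m'\leq e$. Apply Lemma \ref{key} to the element $p^j\A$, the forms $p^j\omega$ and the integer $m'$. Since $\beta=0$, each $\pi^{m'+1}p^j\omega$ is divisible by $\pi$. So each $\pi^m\omega$ is integral, contrary to the choice of $m$.

Hence $m=0$, and every term of \eqref{series} vanishes by \eqref{val}. Two points of $\X(\OO_k)$ with the same reduction lie in one residue disc of a curve, so $f$ takes the same value at both. Corollary \ref{tame} completes the proof.
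\end{proof}

\section{Applications to good reduction}

In this section $\X/\OO_K$ is also proper, so that $X(K)=\X(\OO_K)$. The results that we quote on the $1$-forms and the fundamental group of $Y$ are those used in \cite{Ier}.

\begin{prop}\label{good}
Let $e<p-1$. If $X$ is a $K3$ surface or $Y$ is separably rationally connected, then $\ev_\A$ is constant on $X(K)$ for every $\A\in\Br(X)$.
\end{prop}

\begin{proof}
We check the hypotheses of Theorem \ref{main}. A smooth proper separably rationally connected variety has no non-zero global $1$-forms \cite[IV.3.8]{Kol} and is geometrically simply connected \cite[Cor.~3.6]{Deb}.

Let $X$ be a $K3$ surface. As $\Pic(\X)=\Pic(X)$, the canonical bundle of $Y$ is trivial. From $\chi(\OO_Y)=\chi(\OO_X)=2$ we then get $H^1(Y,\OO_Y)=0$, so $Y$ is a $K3$ surface. Hence $H^0(Y,\Omega^1_Y)=0$ by the theorem of Rudakov and Shafarevich \cite{RS}. Finally, $\pi_1(Y_{\ov F})$ is a quotient of the trivial group $\pi_1(X_{\ov K})$ \cite[X, \S2]{SGA1}.
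\end{proof}

Theorem A is the case $K=\Q_p$ with $p$ odd. In the rationally connected case, the bound on $e$ can be dropped.

\begin{prop}\label{RC}
Let $K$ be any finite extension of $\Q_p$. If $Y$ is separably rationally connected, then $\ev_\A$ is constant on $X(K)$ for every $\A\in\Br(X)$.
\end{prop}

\begin{proof}
Let $P,Q\in\X(\OO_k)$ have the same reduction $y$. By Corollary \ref{tame} it suffices to show that $f(P)=f(Q)$.

By \cite[IV.3.9]{Kol}, there is $g\colon\mathbb P^1_{\ov k}\to Y_{\ov k}$ passing through $y$ with $g^*T_Y$ ample. After composing with a double cover of $\mathbb P^1$, we may assume that $g(0)=g(\infty)=y$. Let $k'\supseteq\ov k$, and let $P'\in\X(\OO_{k'})$ lift $y$. Since $H^1(\mathbb P^1,g^*T_Y(-2))=0$, we can lift $g$ modulo successive powers of $\pi$, with values $P$ at $0$ and $P'$ at $\infty$. The formal lift is algebraic by \cite[5.4.1]{EGA}. Brauer elements on $\mathbb P^1_{K_{k'}}$ are constant, so $f(P')$ is the image of $f(P)$ in $H(k')$. This image is zero, as $k'\supseteq\ov k$.

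Now choose a curve $\C$ with $P$ and $Q$ in one residue disc. This disc corresponds to a fibre $\mathbb A^{N-1}_k$ of $\Gr_N\C\to C$. By Proposition \ref{curves}(i), $f$ is given on it by a class $\chi\in H(\mathbb A^{N-1}_k)$. We have just shown that $\chi$ vanishes at the generic point of $\mathbb A^{N-1}_{\ov k}$. So $\chi\in H(k)$, and $f(P)=f(Q)$.
\end{proof}

\begin{remark}
Proposition \ref{curves}(i), applied to the curves $P+tu$, shows that $\ev_\A$ always factors through $\X(\OO_K/\pi^N)$. For $K=\Q_p$ and $n=p$ we have $N=2$ if $p$ is odd, and $N=3$ if $p=2$. This is \cite[Prop.~D]{Ier}.
\end{remark}

\section{Applications to bad reduction}

Restriction to a generic curve also works for a regular model, and here a formal curve is enough. Let $\X$ be as in Theorem B; neither $\X$ nor $X$ need be proper. Let $R=\OO_{\X,Y}$, with fraction field $L$. Let $\Br_u(L)$ be the group of elements split by the fraction field of a strict henselisation of $R$.

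We use two classical results. First, the kernel of the residue map $\Br_u(L)\to H(F(Y))$ is $\Br(R)$ \cite[Thm.~3.3]{AB}. Second, for a regular domain $S$ of dimension two, $\Br(S)$ is the intersection of the groups $\Br(S_{\mathfrak p})$ over the primes $\mathfrak p$ of height one \cite[Prop.~7.4]{AG}. (The reason is that a maximal order is reflexive, hence locally free in dimension two.)

\begin{proof}[Proof of Theorem B]
We start as in \cite{Ier}. The kernel of $H(F(Y))\to H(\ov F(Y))$ is $H(F)$, which consists of the residues of the elements of $\Br(K)$. Subtracting a constant element, we may assume that $\A\in\Br(R)$. We show that $\A(P)=0$ for every $P\in\X(\OO_K)$.

Since $\X$ is regular, it is smooth along $P$ \cite[\S3.1, Prop.~2]{BLR}. Choose \'etale coordinates $x_1,\dots,x_d$ vanishing on $P$. Let $S=\OO_K[[t]]$. Choose $\gamma_1,\dots,\gamma_d\in tS$ whose reductions in $F[[t]]$ are algebraically independent over $F$; this is possible because $tF[[t]]$ is uncountable. By Hensel's lemma, $x_i\mapsto\gamma_i$ defines a morphism $\gamma\colon\Spec S\to\X$ which restricts to $P$ at $t=0$. It sends the prime $\pi S$ to the generic point of $Y$.

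The element $\gamma^*\A\in\Br(S[1/\pi])$ therefore lies in $\Br(S_{\pi S})$, and so in $\Br(S_{\mathfrak p})$ for every $\mathfrak p$ of height one. Here all the groups are viewed as subgroups of the Brauer group of the fraction field, as the rings are regular. Hence $\gamma^*\A\in\Br(S)=\Br(F)=0$. Setting $t=0$ gives $\A(P)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANP} Ambrosi, E., Newton, R., Pagano, M.: Wild Brauer classes via prismatic cohomology. arXiv:2509.22025.

\bibitem{AB} Auslander, M., Brumer, A.: Brauer groups of discrete valuation rings. Indag. Math. 30 (1968), 286--296.

\bibitem{AG} Auslander, M., Goldman, O.: The Brauer group of a commutative ring. Trans. Amer. Math. Soc. 97 (1960), 367--409.

\bibitem{BK} Bloch, S., Kato, K.: $p$-adic \'etale cohomology. Publ. Math. IH\'ES 63 (1986), 107--152.

\bibitem{BLR} Bosch, S., L\"utkebohmert, W., Raynaud, M.: N\'eron models. Springer, 1990.

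\bibitem{Bou} Bourbaki, N.: Lie groups and Lie algebras, Chapters 1--3. Springer, 1989.

\bibitem{BN} Bright, M., Newton, R.: Evaluating the wild Brauer group. Invent. Math. 234 (2023), 819--891. arXiv:2009.03282.

\bibitem{Ces} \v Cesnavi\v cius, K.: Purity for the Brauer group. Duke Math. J. 168 (2019), 1461--1486.

\bibitem{CTSk} Colliot-Th\'el\`ene, J.-L., Skorobogatov, A.N.: Good reduction of the Brauer--Manin obstruction. Trans. Amer. Math. Soc. 365 (2013), 579--590.

\bibitem{CTSbook} Colliot-Th\'el\`ene, J.-L., Skorobogatov, A.N.: The Brauer--Grothendieck group. Springer, 2021.

\bibitem{Deb} Debarre, O.: Vari\'et\'es rationnellement connexes. S\'eminaire Bourbaki, Exp. 905. Ast\'erisque 290 (2003), 243--266.

\bibitem{Gre} Greenberg, M.J.: Schemata over local rings. Ann. of Math. 73 (1961), 624--648.

\bibitem{EGA} Grothendieck, A.: \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie. Publ. Math. IH\'ES 11 (1961).

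\bibitem{SGA1} Grothendieck, A.: Rev\^etements \'etales et groupe fondamental (SGA 1). Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Ier} Ieronymou, E.: Evaluation of Brauer elements over local fields. Math. Ann. 382 (2022), 239--254. arXiv:2007.01515.

\bibitem{Kato} Kato, K.: Swan conductors for characters of degree one in the imperfect residue field case. Contemp. Math. 83 (1989), 101--131.

\bibitem{KS} Kerz, M., Schmidt, A.: On different notions of tameness in arithmetic geometry. Math. Ann. 346 (2010), 641--668.

\bibitem{Kol} Koll\'ar, J.: Rational curves on algebraic varieties. Springer, 1996.

\bibitem{KSz} Koll\'ar, J., Szab\'o, E.: Rationally connected varieties over finite fields. Duke Math. J. 120 (2003), 251--267.

\bibitem{KM} Krishna, A., Majumder, S.: Zero-cycles and Brauer group over local fields of finite characteristic. arXiv:2612.14945.

\bibitem{Man} Manin, Yu.I.: Le groupe de Brauer--Grothendieck en g\'eom\'etrie diophantienne. Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 1, 401--411.

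\bibitem{RS} Rudakov, A.N., Shafarevich, I.R.: Inseparable morphisms of algebraic surfaces. Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976), 1269--1307.

\bibitem{Ser} Serre, J.-P.: Local fields. Springer, 1979.

\bibitem{Ser2} Serre, J.-P.: Sur les corps locaux \`a corps r\'esiduel alg\'ebriquement clos. Bull. Soc. Math. France 89 (1961), 105--154.

\bibitem{Suz} Suzuki, T.: Duality for local fields and sheaves on the category of fields. arXiv:1310.4941.

\bibitem{Yam} Yamazaki, T.: On Swan conductors for Brauer groups of curves over local fields. Proc. Amer. Math. Soc. 127 (1999), 1269--1274.

\end{thebibliography}

\end{document}
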